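\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rv}{\operatorname{rv}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Root}{\operatorname{Root}}
\newcommand{\rem}{\operatorname{rem}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\hsum}{\mathop{\boxplus}}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
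\newcommand{\eps}{\varepsilon}

\title{Eliminating Field Quantifiers in Doubly Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in algebraically maximal Kaplansky fields, and in strongly dependent henselian fields, field quantifiers can be eliminated from the (generalized) Denef--Pas language in doubly exponential time. For Kaplansky fields one output formula serves in all characteristics. The doubly exponential bound is optimal, and no elementary bound exists for fields of imperfection degree one.
\end{abstract}

\maketitle

\section{Introduction}

Halevi and Hasson \cite[Theorem 1]{HH} proved that a henselian field with angular component maps eliminates field quantifiers in the (generalized) Denef--Pas language if it is $p$-valued, algebraically maximal Kaplansky, or strongly dependent. Their argument builds on work of Kuhlmann \cite{Ku} and B\'elair \cite{Bel} and extends embeddings into saturated models. It gives no bound on the formula that replaces a given one. Here we bound the length of that formula and the time needed to find it.

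Later work has enlarged the class of fields or changed the language. Soto Moreno \cite{SM} treats separable-algebraically maximal Kaplansky fields using $\lambda$-functions; see also \cite{AB,JKV}. Explicit procedures go back to Cohen \cite{Coh}. They were developed for henselian fields of characteristic $0$ in \cite{We,Pas,Fl} and for algebraically closed valued fields in \cite{We,KLP}. Quantitative questions were studied by Brown \cite{Br} for algebraically closed and complete discretely valued fields, and by Egidi \cite{Eg} for $\mathbb Q_p$. We know of no earlier elementary recursive bound for general Kaplansky fields of positive residue characteristic, and this is the main case of the paper. The difficulty is that the leading terms of the derivatives of a polynomial need not distinguish its roots, as $x^p-x-a$ shows, while one must still decide which roots lie in the field.

The theory $T_1$ of \cite{HH} is recalled in Section \ref{s:prelim}. Its models include all algebraically maximal Kaplansky fields and all strongly dependent henselian fields with infinite residue field, so the following covers the three cases of \cite[Theorem 1]{HH}.

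\begin{introtheorem}\label{A}
Let $\varphi$ be a prenex formula of length $\ell$ with $n\geq1$ field variables, free or bound, whose polynomials have degree at most $d$, where $d\geq 2$. In time
\begin{equation}\label{bound}
\bigl(\ell\cdot 2^{(\log d)^3}\bigr)^{2^{O(n)}},
\end{equation}
and in particular in time $2^{2^{O(\ell)}}$, one can compute a formula without field quantifiers that is equivalent to $\varphi$
\begin{enumerate}
\item in all ac-valued models of $T_1$, of all characteristics at once, if the language is the Denef--Pas language;
\item in all henselian $p$-valued fields of a fixed $p$-rank, for fixed $p$, if the language is the generalized Denef--Pas language.
\end{enumerate}
\end{introtheorem}

The double exponential is necessary, and perfection cannot be dropped.

\begin{introtheorem}\label{B}
Let $K$ be a non-trivially valued field with angular component maps.
\begin{enumerate}
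\item There are ring formulas $\psi_j$ of length $O(j)$ such that every (generalized) Denef--Pas formula without field quantifiers equivalent to $\psi_j$ in $K$ has length at least $2^{2^j}$.
\item Suppose that $\chr K=p$ and $[K:K^p]=p$. Add to the Denef--Pas language a constant for a $p$-basis and its $\lambda$-functions. Then field quantifiers cannot be eliminated in $K$ with an elementary recursive bound on the length.
\end{enumerate}
\end{introtheorem}

In Section \ref{s:roots} we give a criterion for a polynomial over a model of $T_1$ to have a root in the field. In Section \ref{s:prep} we prove that a formula is constant on the balls that avoid the roots of certain polynomials of low degree. In Section \ref{s:terms} we compute leading terms at a root by repeatedly halving its degree. Iterating that computation directly would give a triply exponential bound, and Section \ref{s:prep} is what prevents this. Theorems \ref{A} and \ref{B} are proved in Sections \ref{s:qe} and \ref{s:lower}.

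Several ideas are borrowed. Centring at roots of derivatives comes from Kaplansky \cite{Kap}, Cohen and Flenner, and projection sets come from Collins \cite{Col}. We also use infinitesimal test points \cite{LW}, Canny's perturbation of determinants \cite{Ca}, and the isolation method of Valiant and Vazirani \cite{VV}. Theorem \ref{B}(1) adapts the standard argument of \cite{He,DH}.

\section{Preliminaries}\label{s:prelim}

\subsection{Valued fields}
Until Section \ref{s:lower}, $(K,v)$ is a henselian field with valuation ring $\OO$, maximal ideal $\mm$, residue field $k$ and value group $\Gamma$. Bars denote the corresponding objects of the algebraic closure $\bar K$. A \emph{ball} is an open or closed ball of $\bar K$. Logarithms are to base $2$.

For an integer $N\geq1$ that is non-zero in $K$, let $\RV_N=K^\times/(1+N\mm)\cup\{0\}$, with projection $\rv_N$. We omit $N$ when $N=1$. Put
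\[\xi_1\boxplus\dots\boxplus\xi_m=\{\rv_N(a_1+\dots+a_m):\rv_N a_i=\xi_i\}.\]
If the $a_i$ are lifts of the $\xi_i$ and $a$ is one of least valuation among them, then
\begin{equation}\label{sums}
\text{the sums of lifts of the $\xi_i$ are the elements of }a_1+\dots+a_m+Na\mm .
\end{equation}
The operation $\boxplus$ is associative. So membership in an $m$-fold sum is expressed, using the relation $\zeta\in\xi_1\boxplus\xi_2$, by a formula of length $O(m)$.

The Hasse derivatives of a polynomial are defined by $f(x+u)=\sum_jf^{[j]}(x)u^j$. They satisfy $(f^{[i]})^{[j]}=\binom{i+j}{j}f^{[i+j]}$. For a set $F$ of polynomials let $\partial F=\{f^{[j]}:f\in F,\ j\geq0\}$. A \emph{truncation} of $\sum_j a_jx^j$ is a polynomial $\sum_{j\leq e}a_jx^j$ with $e\geq1$ and $a_e\neq0$. Derivatives and truncations refer to the last variable. For $c\in K$ and $\eta\in\RV^\times$ put
\[b(c,\eta)=\{z\in\bar K:\rv(z-c)=\eta\},\qquad f[c,\eta]=\hsum_j\rv(f^{[j]}(c))\,\eta^j.\]

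\begin{fact}\label{F:ball}
A polynomial $f\in K[x]$ has a root in $b(c,\eta)$ if and only if $0\in f[c,\eta]$. If it has none, then for all $z\in b(c,\eta)$ we have $f[c,\eta]=\{\rv f(z)\}$ and $v(f(z))=\min_jv(f^{[j]}(c)\eta^j)$.
\end{fact}
\begin{proof}
Assume $f\neq0$ and let $\rv u=\eta$. Scale $f(c+uY)$ so that it has coefficients in $\OO$ and non-zero reduction. Both conditions say that the reduction vanishes at $Y=1$, and the remaining assertions follow by evaluating it there.
\end{proof}

\subsection{The theories}
\begin{definition}[{\cite[Section 2.2]{HH}}]
A henselian field is a model of $T_1$ if $\chr k=0$, or if $\chr k=p>0$ and the following hold: $(K,v)$ is defectless, $K$ is perfect, all finite extensions of $k$ have degree prime to $p$, and $[-v(p),v(p)]\subseteq p\Gamma$. When $\chr K=p$ the last condition means $\Gamma=p\Gamma$.
\end{definition}

By \cite[Section 2.2]{HH}, algebraically maximal Kaplansky fields are models of $T_1$. An infinite strongly dependent henselian field is a model of $T_1$ if $k$ is infinite, and is $p$-valued otherwise. Note that in a model of $T_1$ with $\chr k>0$ the group $\Gamma$ has no least positive element.

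\begin{lemma}\label{L:coprime}
Let $K\models T_1$ with $\chr k=p>0$. If $\chr K=p$, put $K'=K$. If $\chr K=0$, let $w$ be the finest coarsening of $v$ of residue characteristic $0$, and let $K'$ be an algebraic extension of $K$ maximal subject to $K'w=Kw$. Then every finite extension of $K'$ has degree prime to $p$.
\end{lemma}
\begin{proof}
By the fundamental equality, a henselian defectless field with $p$-divisible value group and residue field $k$ has no finite extension of degree divisible by $p$. This applies to $K$ in the first case. In the second it applies to $Kw$ with the valuation induced by $v$, whose value group is the convex subgroup generated by $v(p)$; cf.\ \cite[Proposition 2.9]{HH}. By maximality $wK'$ is divisible. As $w$ is henselian of residue characteristic $0$, a finite extension of $K'$ has the same degree as its $w$-residue extension.
\end{proof}

\subsection{Formulas and their size}\label{ss:size}
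We work in a language $\mathcal L$ with the ring language on $K$ and the maps $\rv_N$. The sorts $\RV_N$ carry multiplication, the graph of $\boxplus$, the relation $v(\xi)\leq v(\eta)$ and the natural projections. Any further sorts and symbols not involving $K$ are allowed. All sorts other than $K$ are \emph{auxiliary}. For $T_1$ only $N=1$ is used.

A formula without field quantifiers can be written in the \emph{reduced} form
\[\theta(\rv_Nf_1(y),\dots,\rv_Nf_s(y),\xi),\]
where $f_i\in\ZZ[y]$ and $\theta$ involves only auxiliary sorts. A list of integer polynomials has \emph{size} at most $S$ if it has at most $S$ members, each of degree at most $S$ and with coefficients whose absolute values sum to at most $2^S$. A reduced formula has size at most $S$ if its list of polynomials does, $\theta$ has length at most $S$, and $N\leq2^S$.

All constructions below are explicit. They use sums, products, pseudo-divisions and determinants, and the last can be computed without division \cite{Ber}. When we obtain a size bound $S$ in $O(n)$ field variables, the formula is computed and written out in time $S^{O(n)}$. We therefore keep track only of sizes.

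In the Denef--Pas language we identify $\rv(x)$ with $(\ac(x),v(x))$. The translations to and from $\mathcal L$ have linear cost.

The generalized Denef--Pas language \cite{CLR,HH} has sorts $\OO/\mm^j$, with $j$ counted in unary, and compatible maps $\ac_j$. It also has constants for the images of an element $\varpi$ of least positive value, normalized by $\ac_j(\varpi)=1$. For fixed $p$ and $p$-rank, a case distinction fixes the ramification index. Then $N\mm=\mm^j$ with $j=O(1+\log N)$, and we identify $\rv_N$ with $(\ac_j,v)$. If $a\neq0$ and $v(a)\leq v(b)$, then $\rv_Nz\in\rv_Na\boxplus\rv_Nb$ if and only if $v(z)\geq v(a)$ and
\[\varpi^{v(z)-v(a)}\ac_j(z)=\ac_j(a)+\varpi^{v(b)-v(a)}\ac_j(b)\quad\text{in }\OO/\mm^j.\]
Here powers with exponent at least $j$ are read as $0$. So the translations have polynomial cost.

\section{Finding roots}\label{s:roots}

Call a finite non-empty set $X\subseteq\bar K$ \emph{regular} if the set $\rv(X-c)$ is the same for all $c\in X$.

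\begin{proposition}\label{P:regular}
Let $K\models T_1$ and $0\neq h\in K[x]$. Let $X$ be a regular Galois-stable set of roots of $h$ such that $v(h^{[j]}(c))\in\Gamma\cup\{\infty\}$ for all $c\in X$ and all $j$. Then $X$ meets $K$.
\end{proposition}
\begin{proof}
Suppose $|X|>1$. Let $\gamma$ be the least value of $v(c-c')$ on $X$, and let $X_\gamma$ be the image of $X$ in the additive group $\bar K/\{v>\gamma\}$. By regularity, $V=X_\gamma-c$ does not depend on $c\in X_\gamma$, so it is closed under subtraction. Thus $V$ is a non-zero finite subgroup of the $\bar k$-vector space $\{v\geq\gamma\}/\{v>\gamma\}$. If $\chr k=0$ this is impossible, so $X$ is a Galois-stable singleton and we are done.

Let $\chr k=p$, take $K'$ from Lemma \ref{L:coprime}, and put $G=\mathrm{Gal}(\bar K/K')$. Then $X_\gamma$ is an affine space over $\mathbb F_p$, and $G$ acts on it by affine maps with orbits of size prime to $p$. The barycentre of an orbit is a fixed point. Its fibre in $X$ is a smaller regular $G$-stable set. Repeating the argument, we reach a point $c\in X\cap K'$. This finishes the proof if $\chr K=p$.

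Let $\chr K=0$ and suppose $c\notin K$. Let $a\in K$ be the mean of the conjugates of $c$. For $a'\in K$ all conjugates of $c$ are at the same $w$-distance from $a'$. Hence $w(a-a')\geq w(c-a')$, and so $w(c-a)\geq w(c-a')$. Thus $\delta=w(c-a)$ is the largest element of $w(c-K)$. Since $K'w=Kw$, it follows that $\delta\notin wK$.

Let $m$ be the largest index $j$ minimizing $w(h^{[j]}(a))+j\delta$. As $h(c)=0$, we have $m\geq1$. As $\delta\notin wK$, the index $m-1$ is not minimizing. Therefore in
\[h^{[m-1]}(c)=\sum_{j\geq m-1}\binom j{m-1}h^{[j]}(a)(c-a)^{j-m+1}\]
the term $j=m$ has strictly least $w$-value. So $w(h^{[m-1]}(c))=w(h^{[m]}(a))+\delta\notin wK$, contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{C:ball}
Let $K\models T_1$, let $b$ be a ball meeting $K$, and let $0\neq h\in K[x]$ have a root in $b$. Suppose there are $\rho_j\in\RV(K)$ with $\rv h^{[j]}(c)=\rho_j$ for all $j$ and all roots $c\in b$ of $h$. Then $h$ has a root in $b\cap K$.
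\end{corollary}
\begin{proof}
The set $X$ of roots in $b$ is Galois-stable. Let $c\in X$. By Fact \ref{F:ball} applied over $\bar K$, the set $\{\rv(c'-c):h(c')=0\}$ depends only on the $\rho_j$. Whether $c'\in b$ depends only on $v(c'-c)$. So $X$ is regular, and Proposition \ref{P:regular} applies.
\end{proof}

\begin{corollary}\label{C:centre}
Let $K\models T_1$, let $F\subseteq K[x]$ be finite with $x\in F$, and let $z\in K$. Some non-zero member of $\partial F$ has a root $c\in K$ such that either $z=c$, or $b(c,\rv(z-c))$ contains no root of a non-zero member of $F$.
\end{corollary}
\begin{proof}
Let $\gamma$ be the largest value of $v(z-\alpha)$, where $\alpha$ ranges over the roots of non-zero members of $\partial F$. We may assume $\gamma<\infty$. Let $b$ be the closed ball of radius $\gamma$ about $z$, and choose $0\neq h\in\partial F$ of least degree with a root in $b$. For $j\geq1$, the polynomial $h^{[j]}$ is zero or a scalar multiple of a member of $\partial F$ of smaller degree. So $\rv h^{[j]}$ is constant on $b$, equal to $\rv h^{[j]}(z)$. Corollary \ref{C:ball} gives a root $c\in b\cap K$. Then $v(z-c)=\gamma$, and $b(c,\rv(z-c))$ is the open ball of radius $\gamma$ about $z$.
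\end{proof}

In characteristic $0$ we use the following substitute. Its first part is a variant of Flenner's decomposition \cite{Fl}, and its second is an analogue of Thom's lemma.

\begin{lemma}\label{L:zero}
Let $\chr K=0$, $d\geq2$ and $M=(d!)^{2d^2}$.
\begin{enumerate}
\item Let $F\subseteq K[x]$ be a finite set of polynomials of degree at most $d$ with $x\in F$, and let $z\in K$. Some member of $\partial F$ has a simple root $c\in K$ such that, for all $f\in F$,
\[v(f(z))\leq v(M)+\min_jv\bigl(f^{[j]}(c)(z-c)^j\bigr).\]
\item If $c\neq c'$ are roots in $\bar K$ of a non-zero polynomial $h$ of degree at most $d$, then $\rv_Mh^{[j]}(c)\neq\rv_Mh^{[j]}(c')$ for some $j\geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $z$ is a root of a non-zero member of $F$, take $c=z$. Otherwise let $\gamma$ be the largest value of $v(z-\alpha)$ over such roots $\alpha$, attained at a root of $g\in F$. Put $\nu=v(d!)$ and $a_j=g^{[j]}(z)$.

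The number $m(\rho)$ of roots $\alpha$ of $g$ with $v(z-\alpha)\geq\rho$ is the largest $j$ minimizing $v(a_j)+j\rho$. The numbers $m(\gamma-2i\nu)$, for $0\leq i\leq d$, are monotone and lie in $[1,d]$. So there is $\rho\geq\gamma-2d\nu$ with $m(\rho+\nu)=m(\rho-\nu)=:m\geq1$. This gives
\[v(a_{m-1})\geq v(ma_m)+\rho,\qquad v(a_j)+(j-m)\rho>v(ma_m)\quad(j>m).\]
By its Newton polygon, $g^{[m-1]}$ has exactly one root $c$ with $v(z-c)\geq\rho$, counted with multiplicity. This root is simple and Galois-fixed. For $0\neq f\in F$ with leading coefficient $a$, the minimum in the statement equals
\[v(a)+\sum_{f(\alpha)=0}\min\{v(z-c),v(z-\alpha)\}\geq v(f(z))-2d^2\nu.\]

(2) Let $H(Y)$ be $h(c+(c'-c)Y)$, scaled to have coefficients in $\bar\OO$ and non-zero reduction. If the assertion fails, then $H(Y+1)-H(Y)\in M\bar\mm[Y]$. Since $H(0)=0$, we get $H(0),\dots,H(d)\in M\bar\mm$. Lagrange interpolation gives $H\in\bar\mm[Y]$, a contradiction.
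\end{proof}

\section{Preparing formulas}\label{s:prep}

For a finite set $F\subseteq\ZZ[y,x]$, let $\Proj F\subseteq\ZZ[y]$ consist of
\begin{itemize}
\item the coefficients, with respect to $x$, of the members of $F$, and
\item the coefficients, with respect to $U$, of the resultants $\Res_x(h,U-g)$, where $g\in\partial F$ and $h$ is a truncation of a member of $\partial F$.
\end{itemize}
If $F$ has size $S$ and degree at most $d$, then $\Proj F$ has size $S^{O(1)}$ and degree at most $2d^2$.

Let $\varphi$ be a prenex $\mathcal L$-formula using only $N=1$, with $\ell,n,d$ as in Theorem \ref{A}. Number its field variables so that $x_1,\dots,x_{n_0}$ are free and $x_{n_0+1},\dots,x_n$ are quantified in this order. For $n_0<i\leq n$, let $\varphi_i(x_1,\dots,x_i,\xi)$ be what remains after deleting the prefix up to and including the quantifier on $x_i$. Here $\xi$ lists the free auxiliary variables.

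Let $F_n$ consist of $x_n$ and the polynomials of $\varphi$, and put $F_{i-1}=\{x_{i-1}\}\cup\Proj F_i$. Then
\begin{equation}\label{low}
F_i\text{ has size }\ell^{2^{O(n)}}\text{ and degree at most }d_i:=(2d)^{2^{n-i}}.
\end{equation}

\begin{theorem}\label{T:prep}
Let $K\models T_1$, $n_0<i\leq n$ and $y\in K^{i-1}$. Let $b$ be a ball containing no root of any non-zero polynomial $f(y,\cdot)$ with $f\in F_i$. Then for each $\xi$ the truth value of $\varphi_i(y,z,\xi)$ is the same for all $z\in b\cap K$.
\end{theorem}

We join two points of $b$ by a line and carry witnesses from one to the other along finite covers of that line. We use standard facts on henselian pairs, found in \cite[More on Algebra, ``Henselian pairs'' and ``Henselization of pairs'']{St}.

Let $(R,\mm R)$ be the henselization of the pair $(\OO[T],\mm[T])$. It is a filtered colimit of \'etale $\OO[T]$-algebras $B$ with $B/\mm B=k[T]$. Each $B$ is a finite product of normal domains. As $k[T]$ is connected, all factors but one can be discarded. So $R$ is a normal domain containing $\OO[T]$.

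Let $\Omega\supseteq\bar K$ be an algebraic closure of $\Frac R$, and let $\bar R$ be the integral closure of $R$ in $\Omega$. Put $J=\sqrt{\mm\bar R}$ and $A=K\cdot\bar R$. The ring $A$ is integrally closed in $\Omega$. The pair $(\bar R,J)$ is henselian, since $\bar R$ is integral over $R$. Hence $1+J$ is a group of units, $J\cap\bar K=\bar\mm$, and $\bar R/J$ is a reduced $\bar k$-algebra with no non-trivial idempotents.

Call $\alpha\in A$ \emph{rigid} if $\alpha\in a(1+J)$ for some $a\in\bar K$, and in that case put $\rv\alpha=\rv a$. The non-zero rigid elements form a subgroup of $A^\times$.

\begin{lemma}\label{L:rigid}
Every root in $\Omega$ of a non-zero polynomial with rigid coefficients is rigid.
\end{lemma}
\begin{proof}
We use induction on the degree $e$. Let $\alpha\neq0$ be a root of $\sum b_jU^j$, where we may assume $b_e=1$. After rescaling $U$ by an element of $\bar K^\times$, all $b_j$ lie in $\bar R$ and some $b_j$ with $j<e$ lies outside $J$. Then $\alpha\in\bar R$. Its image in $\bar R/J$ is algebraic over $\bar k$, so it belongs to $\bar k$, because $\bar R/J$ is reduced and connected. If the image is non-zero, $\alpha$ is rigid.

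Otherwise $\alpha\in J$. Let $m<e$ be least with $b_m\notin J$. Then $u=\sum_{j\geq m}b_j\alpha^{j-m}$ is rigid and non-zero. Now $\alpha$ is a root of $uU^m+\sum_{j<m}b_jU^j$, and the induction hypothesis applies.
\end{proof}

\begin{definition}
A \emph{link} $(L,\pi_0,\pi_1)$ consists of a perfect field $L$ with $\Frac R\subseteq L\subseteq\Omega$, and two $\bar K$-algebra homomorphisms $\pi_0,\pi_1:A\to\bar K$, each mapping $\bar R$ into $\bar\OO$ and $A\cap L$ into $K$.
\end{definition}

Both maps send $J$ into $\bar\mm$. So $\rv\pi_0\alpha=\rv\alpha=\rv\pi_1\alpha$ for rigid $\alpha$.

\begin{lemma}\label{L:lift}
Let $K\models T_1$, let $(L,\pi_0,\pi_1)$ be a link, and let $F\subseteq\ZZ[y,x]$ be finite with $x\in F$. Let $a$ be a tuple from $A\cap L$ at which all members of $\Proj F$ are rigid, and let $z\in K$. Then there are a link $(L',\pi_0,\pi_1')$ and an element $\tilde z\in A\cap L'$ such that
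\begin{enumerate}
\item $L\subseteq L'$ and $\pi_1'=\pi_1$ on $A\cap L$;
\item $\pi_0\tilde z=z$;
\item $f(a,\tilde z)$ is rigid for all $f\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Corollary \ref{C:centre} to $z$ and the polynomials $f(\pi_0a,\cdot)$, $f\in F$. We get $c_0\in K$, a root of $\pi_0h\neq0$, where $h$ is a member of $\partial F$ evaluated at $y=a$. The coefficients of $h$ are rigid. So $h$ has the same degree as $\pi_0h$, its leading coefficient is a unit, and its roots lie in $A$. Choose a root $\tilde c$ with $\pi_0\tilde c=c_0$.

If $c$ is a root of $h$ and $g\in\partial F$, then $g(a,c)$ is a root of one of the resultants defining $\Proj F$, evaluated at $a$. So it is rigid by Lemma \ref{L:rigid}. In particular all $h^{[j]}(c)$ are rigid. Applying Lemma \ref{L:rigid} to $h(c+Y)$, we see that differences of roots of $h$ are rigid.

Let $L'=L(\tilde c)$, and let $q$ be the minimal polynomial of $\tilde c$ over $L$. Its roots are distinct and their differences are units of $A$. So $q\in(A\cap L)[x]$ has invertible discriminant. As $A\cap L$ is integrally closed with fraction field $L$, it follows that
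\begin{equation}\label{monogenic}
A\cap L'=(A\cap L)[\tilde c].
\end{equation}
Thus $\pi_0$ maps $A\cap L'$ into $K$. Since $\pi_0$ fixes $\bar K$, we get $L'\cap\bar K=K$. As $\bar K/K$ is Galois, $L'$ and $\bar K$ are linearly disjoint over $K$, so $q$ remains irreducible over $L\bar K$. Hence the roots of $q$ are the elements $\sigma\tilde c$ with $\sigma\in\mathrm{Aut}(\Omega/L\bar K)$. Each such $\sigma$ preserves $\bar R$ and $J$. It therefore preserves rigidity and the value of $\rv$ on rigid elements.

Let $X=\{\pi_1c:q(c)=0\}$. This is the set of roots of $\pi_1q\in K[x]$, so it is a Galois-stable set of roots of $\pi_1h\neq0$. It is regular, because
\[\rv(X-\pi_1\sigma\tilde c)=\{\rv(c-\sigma\tilde c):q(c)=0\}=\{\rv(c-\tilde c):q(c)=0\}.\]
Moreover
\[\rv\,(\pi_1h)^{[j]}(\pi_1\sigma\tilde c)=\rv h^{[j]}(\tilde c)=\rv\,(\pi_0h)^{[j]}(c_0)\in\RV(K).\]
By Proposition \ref{P:regular}, $\pi_1\sigma\tilde c\in K$ for some $\sigma$. Put $\pi_1'=\pi_1\circ\sigma$. By \eqref{monogenic}, $(L',\pi_0,\pi_1')$ is a link, and it satisfies (1).

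Put $\tilde z=\tilde c+(z-c_0)$, so that (2) holds. For $f\in F$, Taylor's formula at $\tilde c$ gives
\[f(a,\tilde z)=\sum_jt_ju_j,\qquad t_j=f^{[j]}(\pi_0a,c_0)(z-c_0)^j\in K,\quad u_j\in1+J.\]
By the choice of $c_0$ and Fact \ref{F:ball}, $v(\sum t_j)=\min_jv(t_j)$. Hence $f(a,\tilde z)\in(\sum t_j)(1+J)$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prep}]
We first prove the following by downward induction on $i$. If $(L,\pi_0,\pi_1)$ is a link and all members of $F_i$ are rigid at $a\in(A\cap L)^i$, then for all $\xi$
\begin{equation}\label{transport}
K\models\varphi_i(\pi_0a,\xi)\leftrightarrow\varphi_i(\pi_1a,\xi).
\end{equation}
For $i=n$ this holds because $\varphi_n$ has no field quantifiers. Assume it for $i$, and let $F_{i-1}$ be rigid at $a$. Given $z\in K$, Lemma \ref{L:lift} and the induction hypothesis provide $z'=\pi_1'\tilde z\in K$ such that $\varphi_i(\pi_0a,z,\xi)\leftrightarrow\varphi_i(\pi_1a,z',\xi)$ for all $\xi$. The same holds with $\pi_0$ and $\pi_1$ exchanged. So the equivalence persists after quantifying over $x_i$, and then over auxiliary variables.

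Since $\OO$ is henselian, evaluation at $T=0$ and at $T=1$ extend to homomorphisms $R\to\OO$. By integrality they extend to $\bar R\to\bar\OO$, and then to $A\to\bar K$. After composing with elements of $\mathrm{Gal}(\bar K/K)$, they are the identity on $\bar K$. Let $L$ be the perfect hull of $\Frac R$. As $R$ is normal and $K$ is perfect, we obtain a link $(L,\pi_0,\pi_1)$ with $\pi_0T=0$ and $\pi_1T=1$.

Let $z,z'\in b\cap K$ and $a=(y,z+(z'-z)T)$. If $f\in F_i$ and $f(y,\cdot)\neq0$, each root $\alpha$ of $f(y,\cdot)$ satisfies $v(z'-z)>v(z-\alpha)$. So
\[f(a)=f(y,z)\prod_\alpha\Bigl(1+\frac{z'-z}{z-\alpha}\,T\Bigr)\]
is rigid. Now apply \eqref{transport}.
\end{proof}

\section{Leading terms at a root}\label{s:terms}

In this section $h\in\ZZ[y,x]$ has degree $e$ in $x$, where $1\leq e\leq d$ and $d\geq2$, and has leading coefficient $\lambda(y)$. We are also given $g_1,\dots,g_s\in\ZZ[y,x]$. The list $h,g_1,\dots,g_s$ has size at most $S$, and $S\geq d$. We often suppress $y$. Let $\Root_{h,g}(y,\xi)$ be the formula
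\[\lambda\neq0\ \wedge\ \exists c\,\Bigl(h(c)=0\wedge\bigwedge_i\rv g_i(c)=\xi_i\Bigr).\]

\subsection{Halving the degree}
\begin{lemma}\label{L:halve}
Modulo $T_1$, the formula $\Root_{h,g}$ is equivalent to a reduced formula of size $S^{O(1)}(s\,d^{\log d})^{O(\log d)}$.
\end{lemma}
\begin{proof}
For $t\geq\deg_xg$, let $\rem_t(g)\in\ZZ[y,x]$ be the remainder of $\lambda^tg$ on division by $h$. It is $\ZZ[y]$-linear in $g$. We first replace each $g_i$ by $\rem_S(g_i)$ and rescale $\xi_i$ accordingly. This replaces $S$ by $S^{O(1)}$, and from now on all degrees in $x$ are at most $d$.

We proceed by recursion on $e$. If $e=1$, then $h$ has a root in $K$ when $\lambda\neq0$, and $\rem_d(g_i)$ does not involve $x$. So the formula is immediate.

Let $e\geq2$ and $e'=\lfloor e/2\rfloor$. Let $H$ consist of the $g_i$ and the $h^{[j]}$, and fix $g\in H$. For a polynomial $q$ of degree at most $e'$ in $x$, the inequality $\deg_x\rem_{2d}(qg)\leq e'$ imposes $e-1-e'\leq e'$ linear conditions on the $e'+1$ coefficients of $q$. Write them as $Bq=0$, where $B$ is an $e'\times(e'+1)$ matrix over $\ZZ[y]$, padded with zero rows if necessary.

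Let $E=(I\,|\,0)$ have the same shape, and let $\sum_{t\leq e'}q_tZ^t$ be the vector of signed maximal minors of $B+ZE$. It lies in the kernel of $B+ZE$, and $q_{e'}=\pm(0,\dots,0,1)$. Hence, for every value of $y$, the first non-zero $q_t$ satisfies $Bq_t=0$. Call $t$ \emph{valid} for $g$ at $y$ if $q_t\neq0$ and $Bq_t=0$ there. Regard $q_t$ as a polynomial in $x$, and let $r_t$ be the part of $\rem_{2d}(q_tg)$ of degree at most $e'$. For valid $t$,
\begin{equation}\label{pade}
\lambda^{2d}q_t(c)g(c)=r_t(c)\quad\text{at every root $c\in\bar K$ of $h$.}
\end{equation}

Let $F$ consist of $x$ and all $q_t,r_t$ for all $g\in H$. Its members have degree at most $e'$ in $x$. Assume $\lambda\neq0$. We claim that $\Root_{h,g}(y,\xi)$ holds if and only if some truncation $h'$ of a member of $\partial F$ has non-zero leading coefficient at $y$ and has a root $c_1\in K$ satisfying one of the following.
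\begin{enumerate}
\item[(a)] $h(c_1)=0$, and $\rv g_i(c_1)=\xi_i$ for all $i$.
\item[(b)] There is $\eta\in\RV^\times$ such that
\begin{itemize}
\item $0\in h[c_1,\eta]$;
\item $0\notin f[c_1,\eta]$ for each $f\in F$ with $f(y,\cdot)\neq0$;
\item $\rv(\lambda)^{2d}\,q_t[c_1,\eta]\,\xi_i=r_t[c_1,\eta]$ for each $i$ and each $t$ valid for $g_i$, where $q_t,r_t$ are the polynomials attached to $g_i$.
\end{itemize}
\end{enumerate}
The sums in the last condition are singletons, by the preceding condition and Fact \ref{F:ball}.

If $c$ witnesses $\Root_{h,g}$, apply Corollary \ref{C:centre} to $F$ and $z=c$ to get $c_1$. Then either (a) holds, or (b) holds with $\eta=\rv(c-c_1)$, by Fact \ref{F:ball} and \eqref{pade}.

Conversely, (a) is clearly sufficient, so assume (b). The ball $b=b(c_1,\eta)$ meets $K$ and contains a root of $h$. On $b$, each $\rv f$ with $f\in F$ is constant with value in $\RV(K)$, and $q_t$ does not vanish for valid $t$. By \eqref{pade}, for each $g\in H$ the value $\rv g(c)$ is the same element of $\RV(K)$ for all roots $c\in b$ of $h$. For $g=g_i$ this element is $\xi_i$. Since $H$ contains every $h^{[j]}$, Corollary \ref{C:ball} gives a root of $h$ in $b\cap K$. This proves the claim.

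Conditions (a) and (b) depend on $c_1$ only through $\rv g'(c_1)$, where $g'$ ranges over the $g_i$ and $\partial(F\cup\{h\})$. So the claim expresses $\Root_{h,g}$ as a disjunction of $sd^{O(1)}$ formulas. Each consists of one instance $\Root_{h',g'}$, with $\deg_xh'\leq e/2$ and a list $g'$ of length $sd^{O(1)}$, and further material of length $(sd)^{O(1)}$.

The recursion has depth at most $\log d$, so all lists have length $sd^{O(\log d)}$. The total length is therefore $(sd^{\log d})^{O(\log d)}$. At each level, degrees and logarithms of coefficient sums are multiplied by $d^{O(1)}$. The bound follows.
\end{proof}

\subsection{Shortening the list}
The factor $s^{O(\log d)}$ is too large for Theorem \ref{A}. We remove it by identifying a root through a few products of the $g_i$.

\begin{lemma}\label{L:hash}
Given $s\geq1$ and $t\geq2$, one can compute in time $(st)^{O(1)}$ a list of families of subsets of $\{1,\dots,s\}$, each family having $O(t^3\log(st))$ members, with the following property. If $\rho\neq\rho'$ are $s$-tuples in an abelian group, then all but a fraction at most $1/t$ of the families contain a set $I$ with $\prod_{i\in I}\rho_i\neq\prod_{i\in I}\rho_i'$.
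\end{lemma}
\begin{proof}
Choose a prime $q$ with $4t^2s<q\leq8t^2s$. For $(a,b)\in\mathbb F_q^2$ let $\chi(i)=ai+b\in\{0,\dots,q-1\}$. The family attached to $(a,b)$ consists of the sets $\chi^{-1}[ju,(j+1)u)$, where $u\leq q$ is a power of $2$ and $0\leq j<16t^3$. For random $(a,b)$, the values $\chi(i)$ are uniform and pairwise independent.

Let $Z=\{i:\rho_i\neq\rho_i'\}$. It suffices that some member of the family meets $Z$ in exactly one point. Choose $u$ such that $\mu=|Z|u/q$ satisfies $1/(8t^2)<\mu\leq1/(4t^2)$, and consider the $16t^3$ intervals of length $u$. The probability that two points of $Z$ fall in the same interval is at most $8t^3\mu^2\leq1/(2t)$. The probability that no point of $Z$ falls in any of them is $0$ if they cover $\{0,\dots,q-1\}$. Otherwise it is at most $1/(16t^3\mu)\leq1/(2t)$, by Chebyshev's inequality.
\end{proof}

To use products we must avoid zeros. Assume $\Gamma\neq0$, let $\eps$ be a new field variable, and write $\hat g=g+\eps$. For $\xi\in\RV_N$, put $\hat\xi=\xi$ if $\xi\neq0$, and $\hat\xi=\rv_N\eps$ otherwise. Fix $y$ with $\lambda(y)\neq0$, finitely many polynomials $g$, and finitely many values $\xi$. For all sufficiently small $\eps\in K^\times$ and all roots $c,c'\in\bar K$ of $h$, we have
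\begin{equation}\label{hat}
\begin{gathered}
\hat g(c)\neq0,\qquad \rv_Ng(c)=\xi\iff\rv_N\hat g(c)=\hat\xi,\\
\rv_Ng(c)=\rv_Ng(c')\iff\rv_N\hat g(c)=\rv_N\hat g(c').
\end{gathered}
\end{equation}

The variable $\eps$ can be removed afterwards. For small $\eps$,
\[\rv_N\Bigl(\sum_jP_j(y)\eps^j\Bigr)=\rv_N(P_m(y))\,\rv_N(\eps)^m,\]
where $m$ is least with $P_m(y)\neq0$, and the left side is $0$ if there is no such $m$. So if $\Psi$ is reduced of size $S$, then ``$\Psi$ holds for all sufficiently small $\eps\neq0$'' is expressed by a reduced formula of size $S^{O(1)}$ that quantifies only over $\rv_N\eps$. Degrees do not increase.

\begin{proposition}\label{P:root}
In non-trivially valued models of $T_1$, the formula $\Root_{h,g}$ is equivalent to a reduced formula of size $S^{O(1)}2^{O(\log^3d)}$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{L:hash} with $t=d^2$. For each family, let $G$ be the list of the products $\prod_{i\in I}\hat g_i$, with $I$ in that family. Consider
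\[\bigvee_G\exists\sigma\bigwedge_i\Bigl(\Root_{h,(G,\hat g_i)}(\sigma,\hat\xi_i)\wedge\forall\zeta\,\bigl(\Root_{h,(G,\hat g_i)}(\sigma,\zeta)\to\zeta=\hat\xi_i\bigr)\Bigr),\]
with $\eps$ small enough for \eqref{hat}. If this formula holds, there is a root $c\in K$ with $\rv G(c)=\sigma$. Any such root has $\rv\hat g_i(c)=\hat\xi_i$ for all $i$, so $\Root_{h,g}(y,\xi)$ holds.

Conversely, let $c$ witness $\Root_{h,g}(y,\xi)$. There are fewer than $d^2$ other roots $c'\in K$. So for some $G$ we have $\rv G(c')\neq\rv G(c)$ whenever $(\rv\hat g_i(c'))_i\neq(\rv\hat g_i(c))_i$. The formula then holds with $\sigma=\rv G(c)$.

There are $S^{O(1)}$ lists $G$, each of size $S^{O(1)}$ and of length $d^{O(1)}\log(2s)$. Apply Lemma \ref{L:halve} and remove $\eps$. The bound follows from
\[\log d\cdot\log\log(2s)\leq\log^2d+(\log\log(2s))^2=O(\log^2d+\log S).\qedhere\]
\end{proof}

\subsection{Characteristic zero}
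Here the degrees can be kept polynomial.

\begin{proposition}\label{P:rootzero}
Suppose that $h$ and the $g_i$ have total degree at most $d$, and that $N\leq2^S$ is a multiple of $(d!)^{2d^2}$. In non-trivially valued henselian fields of characteristic $0$, the condition
\[\text{``$\lambda\neq0$ and $h$ has a simple root $c\in K$ with $\rv_Ng_i(c)=\xi_i$ for all $i$''}\]
is equivalent to a reduced formula of size $S^{O(1)}2^{O(\log^3d)}$ whose polynomials have degree $d^{O(1)}$.
\end{proposition}
\begin{proof}
Assume $\lambda\neq0$. For polynomials $G_1,\dots,G_r$ and $\sigma\in(\RV_N^\times)^r$, let $\#(G;\sigma)$ be the number of roots $c\in\bar K$ of $h$ with $\rv_NG(c)=\sigma$, counted with multiplicity. We first express this number. Let
\[P(U_0,\dots,U_r)=\Res_x\Bigl(h,\ U_0+\sum_jU_jG_j\Bigr).\]
It is homogeneous of degree $e$, so it has at most $(d+1)^r$ coefficients. Choose $a_j\in K$ with $\rv_Na_j=\sigma_j$, and put $P_a=P(U_0,U_1/a_1,\dots,U_r/a_r)$. Up to a power of $\lambda$,
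\[Q:=P_a\Bigl(NU_0-\sum_jU_j,\ U_1,\dots,U_r\Bigr)=\prod_{h(c)=0}\Bigl(NU_0+\sum_jU_j\bigl(G_j(c)/a_j-1\bigr)\Bigr).\]
After normalization, the factor indexed by $c$ has reduction divisible by $U_0$ exactly when $\rv_NG(c)=\sigma$. So $\#(G;\sigma)$ is the least exponent of $U_0$ among the monomials of $Q$ whose coefficient has minimal valuation.

Let $\mu$ be the minimal valuation of a coefficient of $P_a$. The minimal valuation for $Q$ is at most $\mu+ev(N)$, because $N^eP_a=Q(U_0+\sum U_j,NU_1,\dots,NU_r)$. Each coefficient of $Q$ is a sum of integer multiples of coefficients of $P_a$. By \eqref{sums}, computing this sum with $\boxplus$ in $\RV_{N^d}$ introduces an error of valuation greater than $\mu+dv(N)$. Such errors do not change which coefficients have minimal valuation. Thus ``$\#(G;\sigma)=1$'' is expressed, by quantifying over lifts of $\sigma$ to $\RV_{N^d}$, in terms of $\rv_{N^d}$ of the coefficients of $P$ and of integers. The formula has length $(Sd^r)^{O(1)}$.

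Now apply Lemma \ref{L:hash} with $t=2$ to the $e$ polynomials $h^{[j]}+\eps$, $1\leq j\leq e$. For each union of $\lceil\log d\rceil$ of the families, let $G$ be the list of the corresponding products. There are $d^{O(\log d)}$ such lists, each of length $O(\log^2d)$ and degree at most $d^2$.

Let $\eps$ be small and let $c$ be a root of $h$. By Lemma \ref{L:zero}(2), \eqref{hat} and averaging, any set of other roots can be at least halved by discarding those that a suitable family separates from $c$. So for some $G$ we have $\rv_NG(c')\neq\rv_NG(c)$ for all roots $c'\neq c$. The condition in the statement therefore implies that, for all small $\eps$,
\[\bigvee_G\exists\sigma\Bigl(\#(G;\sigma)=1\wedge\bigwedge_i\#(G,\hat g_i;\sigma,\hat\xi_i)=1\Bigr).\]
Conversely, if $\#(G;\sigma)=1$, then the unique root counted is simple and Galois-fixed, so it lies in $K$. By \eqref{hat} the displayed formula then implies the condition. Removing $\eps$ finishes the proof.
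\end{proof}

\section{Eliminating field quantifiers}\label{s:qe}

By Section \ref{ss:size}, the following implies Theorem \ref{A}.

\begin{theorem}\label{T:main}
Let $\varphi$ be a prenex $\mathcal L$-formula, with $\ell,n,d$ as in Theorem \ref{A}. In time \eqref{bound} one can compute a reduced formula equivalent to $\varphi$
\begin{enumerate}
\item in all henselian fields of characteristic $0$;
\item in all models of $T_1$, if $\varphi$ uses only $N=1$. In this case the output also uses only $N=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Whether $\Gamma$ is trivial, has a least positive element, or is non-trivial and dense is expressed in the auxiliary sorts. So we may treat these cases separately and combine the outputs. If $\Gamma=0$, then $\rv$ is a bijection that carries addition to $\boxplus$, and we replace field variables by $\RV$-variables.

Assume $\Gamma\neq0$. We eliminate the field quantifiers starting from the innermost, writing $\forall$ as $\neg\exists\neg$. Auxiliary quantifiers are simply kept.

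\smallskip
(1) Consider $\exists x\,\theta(\rv_Nf_1(y,x),\dots,\rv_Nf_s(y,x),\xi)$, where the matrix has size $S$ and degree at most $D\geq2$. Put $M=(D!)^{2D^2}$ and $F=\{x,f_1,\dots,f_s\}$. We claim that this formula is equivalent to the following statement.
\begin{quote}
Some truncation $h$ of a member of $\partial F$, with non-zero leading coefficient at $y$, has a simple root $c\in K$ for which there are $\eta\in\RV_{NM}$ and
\[\sigma_i\in\hsum_j\rv_{NM}(f_i^{[j]}(c))\,\eta^j,\qquad v(\sigma_i)\leq v(M)+\min_jv(f_i^{[j]}(c)\eta^j),\]
such that $\theta$ holds of the images of the $\sigma_i$ in $\RV_N$.
\end{quote}
A witness $z$ for $x$ yields such data by Lemma \ref{L:zero}(1), with $\eta=\rv_{NM}(z-c)$. Conversely, given the data, take $z$ with $\rv_{NM}(z-c)=\eta$. By \eqref{sums} and the inequality, the image of $\sigma_i$ in $\RV_N$ is $\rv_Nf_i(z)$. This proves the claim.

By Proposition \ref{P:rootzero}, the statement is equivalent to a reduced formula of size $S^{O(1)}2^{O(\log^3D)}$ and degree $D^{O(1)}$. During the at most $n$ steps we thus have $\log D\leq2^{O(n)}\log d$. The final size $S$ satisfies
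\begin{equation}\label{final}
\log S\leq2^{O(n)}(\log\ell+\log^3d).
\end{equation}

\smallskip
(2) If $\Gamma$ has a least positive element, then $\chr k=0$. All $\RV_N$ then coincide with $\RV$, and (1) applies. So assume that $\Gamma$ is dense, and use the notation of Section \ref{s:prep}. Suppose that $\varphi_i$ is equivalent to a reduced formula
\[\theta(\rv g_1(y,x),\dots,\rv g_s(y,x),\xi),\]
and let $S$ bound its size, the size of $F_i$, and $d_i$. The degrees of the $g$'s may be much larger than $d_i$.

Call $(c,\eta)\in K\times\RV^\times$ \emph{clear} if $0\notin f[c,\eta]$ for all $f\in F_i$ with $f(y,\cdot)\neq0$. By Corollary \ref{C:centre} and Theorem \ref{T:prep}, $\exists x\,\varphi_i$ is equivalent to the following statement.
\begin{quote}
$(*)$ Some truncation $h$ of a member of $\partial F_i$, with non-zero leading coefficient at $y$, has a root $c\in K$ such that either $\varphi_i$ holds at $c$, or $\varphi_i$ holds throughout $b(c,\eta)\cap K$ for some $\eta$ with $(c,\eta)$ clear.
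\end{quote}

Let $(c,\eta)$ be clear. By Theorem \ref{T:prep} we may test $\varphi_i$ at any point of $b(c,\eta)\cap K$, and we do so near the boundary. Fix $u\in K$ with $\rv u=\eta$. For $0\neq g\in K[x]$ put $\mu=\min_jv(g^{[j]}(c)\eta^j)$ and
\[\Sigma_m=\hsum_j\rv\Bigl(\binom jm g^{[j]}(c)\Bigr)\eta^j\ \ni\ \rv\bigl(g^{[m]}(c+u)u^m\bigr).\]
All terms have valuation at least $\mu$. By \eqref{sums}, $\Sigma_m$ is either a singleton of valuation $\mu$, or consists of elements of larger valuation. The first alternative occurs when $m$ is the largest index $j$ attaining $\mu$. Let $m(g)$ be the least $m$ for which it occurs, and write $\Sigma_{m(g)}=\{\rho(g)\}$. For $g=0$ put $m(g)=0$ and $\rho(g)=0$. Expanding at $c+u$ gives
\[\rv g(c+u+t)=\rho(g)\,\bigl(\rv(t)/\eta\bigr)^{m(g)}\]
whenever $v(t)-v(\eta)$ is positive and sufficiently small. Such $t\in K$ exist because $\Gamma$ is dense, and $c+u+t\in b(c,\eta)$. Hence $\varphi_i$ holds throughout $b(c,\eta)\cap K$ if and only if
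\[\exists\gamma>0\ \forall\tau\in\RV\ \Bigl(0<v(\tau)<\gamma\to\theta\bigl(\rho(g_1)\tau^{m(g_1)},\dots,\rho(g_s)\tau^{m(g_s)},\xi\bigr)\Bigr).\]

It follows that the conditions on $c$ in $(*)$ are expressed by a formula of size $S^{O(1)}$ in the values $\rv f(c)$, for $f\in\partial(F_i\cup\{g_1,\dots,g_s\})$, and leading terms of polynomials in $y$. Each $h$ in $(*)$ has degree at most $d_i$. By Proposition \ref{P:root}, $(*)$ is therefore equivalent to a reduced formula of size $S^{O(1)}2^{O(\log^3d_i)}$. The numbers $d_i$ were fixed in advance by \eqref{low}, and $\log^3d_i\leq8^n\log^3(2d)$. So \eqref{final} holds again.

In both cases the running time is $S^{O(n)}$, which is within \eqref{bound}.
\end{proof}

\begin{remark}
For fixed $n$ and $d$ the bound \eqref{bound} is polynomial in $\ell$. For fixed $n$ it is only quasi-polynomial in $d$. We do not know whether $(\log d)^3$ can be replaced by $\log d$, as in Collins' theorem for real closed fields.
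\end{remark}

\section{Lower bounds}\label{s:lower}

In this section $K$ is any non-trivially valued field.

\begin{lemma}\label{L:degree}
If a reduced formula, whose polynomials may have coefficients in $K$, defines the curve $y=x^D$ in $K^2$, then one of its polynomials has degree at least $D$.
\end{lemma}
\begin{proof}
No non-zero polynomial of degree less than $D$ vanishes on the whole curve. If all degrees were less than $D$, some point of the curve would be a zero of none of the non-zero polynomials in the formula. Their leading terms are constant near that point. So the formula would hold on a neighbourhood of the point, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Let $\psi_0(x,y)$ be $y=x\cdot x$, and let $\psi_{j+1}(x,y)$ be
\[\exists z\,\forall u\,\forall u'\,\Bigl(\bigl((u=x\wedge u'=z)\vee(u=z\wedge u'=y)\bigr)\to\psi_j(u,u')\Bigr).\]
Then $\psi_j$ has length $O(j)$ and defines $y=x^{2^{2^j}}$. A ring term of degree $D$ has length at least $D$, so Lemma \ref{L:degree} applies.

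(2) Let $t$ be the $p$-basis, so that $x=\sum_{a<p}t^a\lambda_a(x)^p$. For $r\geq2$ consider the three relations
\[y=x^{p^r},\qquad y=\lambda_0^r(x),\qquad u\in I_r:=\{t^i:0\leq i<p^r\},\]
where $\lambda_0^r$ is the $r$-fold iterate. If $z=\sum_{i<p^r}t^iz_i^{p^r}$, then $z_i=\lambda_0^r(z/t^i)$. So single elements code arbitrary sequences indexed by $I_r$. The first index is $1$, the successor of $u$ is $tu$, and the last index is the $u\in I_r$ with $tu\notin I_r$.

We can therefore define the $(p^r-1)$-fold iterate of a fixed binary relation using a bounded number of occurrences of the three relations. Iterate $y=x^p$, $y=\lambda_0(x)$ and $\bigvee_{a<p}y=t^ax^p$, starting the last from $1$. This defines the three relations for $p^r-1$ in place of $r$. Put $r_0=2$ and $r_{j+1}=p^{r_j}-1$. Then $y=x^{p^{r_j}}$ has a definition of length $2^{O(j)}$.

Suppose that a formula of length $\ell$ without field quantifiers defines $y=x^{p^r}$. Substitute $x=X^{p^\ell}$ and $y=Y^{p^\ell}$. Each $\lambda_a$ is additive and satisfies $\lambda_a(cw^p)=\lambda_a(c)w$. By induction, a field term in which the $\lambda_a$ are nested to depth $\delta$ becomes a polynomial over $K$ in $X^{p^{\ell-\delta}}$ and $Y^{p^{\ell-\delta}}$. Its degree in $X,Y$ is at most $p^\ell$ times the length of the term. The resulting reduced formula defines $Y=X^{p^r}$, so $\ell p^\ell\geq p^r$ by Lemma \ref{L:degree}. Since $r_j$ grows as a tower of exponentials of height linear in $j$, no elementary recursive bound exists.
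\end{proof}

\end{document}
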